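# A short proof of small-data global existence for the semilinear de Sitter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one elementary proof of all the global existence and decay theorems of Ebert and Reissig for $\phi_{tt}-e^{-2t}\Delta\phi+n\phi_t+m^2\phi=|\phi|^p$. A single differential inequality replaces the special functions, the phase-space zones and the four mass regimes. Hölder's and Sobolev's inequalities replace the fractional chain and Leibniz rules. The proof also removes their lower bound on $p$ for energy solutions, and their factor $1+t$ at $m=n/2$.

## 1. Background and result

Let $n\ge1$, $m>0$ and $p>1$. We consider real solutions on $[0,\infty)\times\mathbb R^n$ of
$$
\phi_{tt}-e^{-2t}\Delta\phi+n\phi_t+m^2\phi=F(\phi):=|\phi|^p,\qquad (\phi,\phi_t)|_{t=0}=(f,g). \tag{1}
$$
Write $\|\cdot\|_a$ for the norm of $H^a=H^a(\mathbb R^n)$, and $\langle k\rangle=(1+k^2)^{1/2}$. Put
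$$
b=\sqrt{\max\{1,\;n^2-4m^2\}},\qquad \lambda=\frac{n-b}{2}.
$$
Then $\lambda>0$ if $n\ge2$, and $\lambda=0$ if $n=1$.

**Theorem.** *Assume one of the following:*

* *(i) $\sigma>b/2$, $\;p>\lceil\sigma\rceil$, and $(p-1)(n-2\sigma)\le2\min\{1,\sigma\}$;*
* *(ii) $n\ge2$, $\;\sigma>n/2$, and $p>\max\{\sigma,\,1+1/\lambda\}$.*

*Then there are $\varepsilon_0,C>0$ such that, whenever $\varepsilon:=\|f\|_\sigma+\|g\|_{\sigma-1}\le\varepsilon_0$, problem (1) has a solution*
$$
\phi\in C([0,\infty);H^\sigma)\cap C^1([0,\infty);H^{\sigma-1}).
$$
*It is unique in $C([0,\infty);H^\sigma)$, and*
$$
\|\phi(t)\|_\sigma+\|\phi_t(t)\|_{\sigma-1}\le C\varepsilon e^{-\lambda t}\qquad(t\ge0). \tag{2}
$$

### Previous results

Yagdjian [8] and Galstian–Yagdjian [2] proved small-data global existence in $H^s$, $s>n/2$, for masses outside the interval $(\frac12\sqrt{n^2-1},\frac n2)$. Nakamura [4] obtained energy solutions for large mass, $n\le4$ and $1+\frac4n\le p\le\frac n{n-2}$. (The upper bound $\frac n{n-2}$ is always omitted when $n\le2$.)

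Ebert and Reissig [1] treated all $m>0$. The table lists all their global existence theorems, in our notation and with the numbering of the arXiv version. Each has the decay rate $e^{-\lambda t}$, multiplied by $1+t$ when $m=n/2$.

| Result in [1] | Regularity | Exponent | Covered by |
|---|---|---|---|
| Thms 2.1, 2.6, 3.1, 4.1 | $n\ge2$, $\sigma=1>\frac b2$ | $1+\frac1\lambda<p\le\frac n{n-2}$ | (i) |
| Thms 2.2, 2.7, 3.2, 4.2 | $n\ge2$, $\frac b2<\sigma<1$, $g\in L^2$ | $1+\frac\sigma\lambda<p\le\frac n{n-2\sigma}$ | (i) |
| Thms 2.3, 2.8, 3.3, 4.3 | $\max\{1,\frac b2\}<\sigma<\frac n2$ | $\max\{1+\frac1\lambda,\lceil\sigma\rceil\}<p\le1+\frac2{n-2\sigma}$ | (i) |
| Cors 2.2, 2.3, 3.1, 4.1 | $n\ge3$, $\sigma\ge\frac n2$ | $p>\max\{1+\frac1\lambda,\lceil\sigma\rceil\}$ | (i) |
| Thms 2.4, 2.9, 3.4, 4.4 | $n\ge2$, $\sigma>\frac n2$ | $p>\max\{1+\frac1\lambda,\sigma,2\}$ | (ii) |
| Thms 2.5, 2.10, 3.5, 4.5 | subcases of $\sigma>\frac n2$, including $n=\sigma=1$ | $p>\sigma+1$ | (i) |

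Their proof estimates confluent hypergeometric or Bessel functions in three phase-space zones, and treats four mass regimes separately. For the nonlinearity it uses fractional Gagliardo–Nirenberg, chain and Leibniz inequalities, and a composition theorem of Runst and Sickel.

Later, Yagdjian [9] treated the intermediate masses for $s>n/2$, allowing variable coefficients, by estimating hypergeometric kernels. Natário and Sasane [6] proved pointwise decay for the linear equation with more regular data.

The simplest nonlinear argument I know of is the energy method of Nakamura [4] and Nakamura–Yoshizumi [5]. In de Sitter space, [5] requires $m>n/2$. It bounds $\|\phi(t)\|_\sigma$ by $Ce^{-(n-2)t/2}$, rather than $Ce^{-(n-1)t/2}$, and needs $p\ge1+4/n$ when $\sigma=1$. It therefore does not recover [1], although for $\sigma>1$ it allows some smaller $p$ than we do.

### What is new

The main contribution is the proof. Its only outside tools are Plancherel's theorem, the inequalities of Hölder, Sobolev and Gronwall, and the contraction principle.

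The statement is also stronger than those of [1]. The lower bounds involving $\lambda$ disappear from the first four rows, the second row needs only $g\in H^{\sigma-1}$, and there is no factor $1+t$. In particular, if $4m^2>n^2-4$, small $H^1\times L^2$ data give global solutions for every $1<p\le\frac n{n-2}$. Remark 3.1 of [1] asks whether one can reach all $p>1$ by losing decay or changing the data class. Neither is needed to remove the lower bound.

Two classical devices are borrowed. One is Sonin's function $u^2+u'^2/q$ from the theory of ordinary differential equations [7, §7.31]. The other is Kato's method of contracting in a weaker norm [3], which is also used in [5].

## 2. Choice of a parameter

The nonlinearity will lose $\theta$ derivatives, and Duhamel's formula will regain them at the cost of a factor $e^{\theta s}$. Choose $\theta$ as follows.

* In case (i) with $\sigma<n/2$, take $\theta=(p-1)(n/2-\sigma)$. Here $\sigma>b/2$ says exactly that $\theta<(p-1)\lambda$.
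* In case (i) with $\sigma=n/2$, we have $\lambda>0$. Take $0<\theta<\min\{1,\sigma,(p-1)\lambda\}$.
* In case (i) with $\sigma>n/2$, take $\theta=0$.
* In case (ii), take $\theta=1$. Here $\sigma>1$ and $\lceil\sigma-1\rceil<\sigma<p$.

In every case
$$
0\le\theta\le\min\{1,\sigma\},\qquad \lceil\sigma-\theta\rceil<p,\qquad
\begin{cases}\theta<(p-1)\lambda&\text{if }n\ge2,\\ \theta=\lambda=0&\text{if }n=1.\end{cases} \tag{3}
$$

Put $\delta=\theta/(p-1)$ and $d=2(\sigma+\delta)$. Then $d\ge n$, so Sobolev's embedding theorem gives
$$
\|w\|_{L^r}\le C\|w\|_a\qquad\text{for }0\le a\le\sigma,\quad \frac1r=\frac12-\frac ad. \tag{4}
$$
The value $r=\infty$ occurs only if $a=\sigma$ and $\theta=0$. Then $\sigma>n/2$, so (4) holds in that case too.

## 3. The linear estimate

A Fourier mode of frequency $k=|\xi|$ of the free equation satisfies
$$
y''+ny'+(k^2e^{-2t}+m^2)y=0. \tag{5}
$$

**Lemma 1.** *There is $C=C(n,m)$ such that every real solution of (5) satisfies*
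$$
|y(t)|+\frac{|y'(t)|}{\langle k\rangle}\le Ce^{-\lambda t}\Big(|y(0)|+\frac{|y'(0)|}{\langle k\rangle}\Big)\qquad(t\ge0).
$$

*Proof.* Put
$$
u=e^{\lambda t}y,\qquad M=m^2-\frac{n^2-b^2}{4},\qquad q=\langle k\rangle^2e^{-2t}+M.
$$
The definition of $b$ gives $M\ge0$ and $b\ge1$. Equation (5) becomes
$$
u''+bu'+qu=e^{-2t}u.
$$
Since $q'\ge-2q$ and $\sqrt q\ge e^{-t}$, the function $E=u^2+u'^2/q$ satisfies
$$
E'=-\Big(2b+\frac{q'}q\Big)\frac{u'^2}{q}+\frac{2e^{-2t}uu'}{q}\le e^{-t}\,\frac{2|u||u'|}{\sqrt q}\le e^{-t}E.
$$
As $q$ decreases, it follows that
$$
u(t)^2+\frac{u'(t)^2}{q(0)}\le E(t)\le e\,E(0).
$$
Now use $\langle k\rangle^2\le q(0)\le(1+M)\langle k\rangle^2$ and $u'=e^{\lambda t}(y'+\lambda y)$. ∎

Let $K_0(t,k)$ solve (5) with $(y,y')=(1,0)$ at time $0$. Let $K(t,s,k)$ solve (5) with $(y,y')=(0,1)$ at time $s$. If the right side of (1) is replaced by a given function $h$, the solution $\psi=S(f,g,h)$ is given by Duhamel's formula
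$$
\hat\psi(t)=K_0(t,|\xi|)\hat f+K(t,0,|\xi|)\hat g+\int_0^tK(t,s,|\xi|)\hat h(s)\,ds. \tag{6}
$$

**Lemma 2.** *Let $(f,g)\in H^\rho\times H^{\rho-1}$, and let $h:[0,\infty)\to H^{\rho-\theta}$ be measurable and locally bounded. Then $\psi\in C([0,\infty);H^\rho)\cap C^1([0,\infty);H^{\rho-1})$. The quantity $N(t)=e^{\lambda t}(\|\psi(t)\|_\rho+\|\psi_t(t)\|_{\rho-1})$ satisfies*
$$
N(t)\le CN(0)+C\int_0^te^{(\lambda+\theta)s}\|h(s)\|_{\rho-\theta}\,ds, \tag{7}
$$
$$
N(t)\le CN(0)+C\sup_{0\le s\le t}e^{p\lambda s}\|h(s)\|_{\rho-\theta}. \tag{8}
$$

*Proof.* Translating time in (5) gives $K(t,s,k)=K(t-s,0,ke^{-s})$. For $s\ge0$ we have
$$
\langle k\rangle\ge\langle ke^{-s}\rangle\ge\max\{1,e^{-s}\langle k\rangle\}\ge e^{-\theta s}\langle k\rangle^\theta .
$$
Lemma 1 therefore gives, for $t\ge s\ge0$,
$$
|K|+\frac{|\partial_tK|}{\langle k\rangle}\le\frac{Ce^{-\lambda(t-s)}}{\langle ke^{-s}\rangle}\le Ce^{-\lambda(t-s)}e^{\theta s}\langle k\rangle^{-\theta}.
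$$
Apply this bound to the integral in (6) and to its time derivative, which has no boundary term because $K(t,t,k)=0$. Apply Lemma 1 to the data terms. Plancherel's theorem gives (7), and dominated convergence gives the regularity in time.

If $n\ge2$, then (8) follows from (7), since $\theta<(p-1)\lambda$.

If $n=1$, then $\theta=\lambda=0$. To prove (8) it suffices to show that $|K|+|\partial_tK|\le Ce^{-c(t-s)}$ for some $c>0$, uniformly in $k$. By time translation we may take $s=0$. With $c=\min\{\frac12,m^2\}$, the function $u=e^{ct}K$ solves
$$
u''+(1-2c)u'+Qu=0,\qquad Q=k^2e^{-2t}+m^2-c+c^2\ge c^2.
$$
Then $(u'^2+Qu^2)'=-2(1-2c)u'^2+Q'u^2\le0$. Hence $u'^2+c^2u^2\le1$, which gives the required bound. ∎

## 4. The nonlinear estimate

**Lemma 3.** *If $\|u\|_\sigma,\|v\|_\sigma\le R$, then*
$$
\|F(u)-F(v)\|_0\le CR^{p-1}\|u-v\|_\theta,\qquad \|F(u)\|_{\sigma-\theta}\le CR^p.
$$

*Proof.* We first show that
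$$
\|F(u)-F(v)\|_j\le CR^{p-1}\|u-v\|_{j+\theta} \tag{9}
$$
for every integer $j$ with $0\le j\le\sigma-\theta$ and $j+1<p$. The case $j=0$ is the first assertion. It is the only case needed when $\sigma\le1$.

Suppose first that $u,v\in C_c^\infty$. With $w=u-v$ and $z=v+\tau w$, we have
$$
F(u)-F(v)=\int_0^1F'(z)w\,d\tau,\qquad \|z\|_\sigma\le R.
$$
Let $|\alpha|\le j$. Since $F\in C^{j+1}$, the ordinary chain and product rules bound $|\partial^\alpha(F'(z)w)|$ by a finite sum of terms
$$
C|z|^{p-1-\ell}\,|\partial^{\beta_1}z|\cdots|\partial^{\beta_\ell}z|\,|\partial^\beta w|,
\qquad 0\le\ell\le j,\quad \beta_1+\dots+\beta_\ell+\beta=\alpha.
$$
Put $B=|\beta_1|+\dots+|\beta_\ell|$. Apply (4) to $z$ with $a=\sigma$, to $\partial^{\beta_i}z$ with $a=\sigma-|\beta_i|$, and to $\partial^\beta w$ with $a=\theta+B$. All these values of $a$ lie in $[0,\sigma]$. The reciprocal Lebesgue exponents of the factors add up to
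$$
(p-1-\ell)\frac\delta d+\sum_{i=1}^{\ell}\frac{\delta+|\beta_i|}{d}+\Big(\frac12-\frac{\theta+B}{d}\Big)=\frac12 .
$$
By Hölder's inequality, each term has $L^2$ norm at most $CR^{p-1}\|w\|_{j+\theta}$. This proves (9) for $u,v\in C_c^\infty$.

For general $u,v$, take $C_c^\infty$ approximations converging in $H^\sigma$ and almost everywhere. By (9), their images under $F$ are Cauchy in $H^j$, and the limits must be $F(u)$ and $F(v)$. So (9) holds in general.

If $\sigma=\theta$, the second assertion is (9) with $j=0$ and $v=0$. Otherwise write $\sigma-\theta=j+\gamma$, with $j\ge0$ an integer and $0<\gamma\le1$. Then $j+1<p$ by (3). We use the standard description of Sobolev norms by the differences $D_\eta w=w(\cdot+\eta)-w$:
$$
\|w\|_{a+\gamma}^2\simeq\|w\|_a^2+
\begin{cases}
\displaystyle\int_{\mathbb R^n}\|D_\eta w\|_a^2\,|\eta|^{-n-2\gamma}\,d\eta,&\gamma<1,\\[2mm]
\displaystyle\sup_{\eta\ne0}\|D_\eta w\|_a^2\,|\eta|^{-2},&\gamma=1.
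\end{cases} \tag{10}
$$
For $\gamma<1$, this follows from Plancherel's theorem and the scaling identity $\int|e^{i\eta\cdot\xi}-1|^2|\eta|^{-n-2\gamma}d\eta=c_{n,\gamma}|\xi|^{2\gamma}$. For $\gamma=1$, it follows from $|e^{i\eta\cdot\xi}-1|\le|\eta||\xi|$ and Fatou's lemma.

Taking $v=0$ and then $v=u(\cdot+\eta)$ in (9) gives
$$
\|F(u)\|_j\le CR^{p-1}\|u\|_{j+\theta},\qquad \|D_\eta F(u)\|_j\le CR^{p-1}\|D_\eta u\|_{j+\theta}.
$$
By (10), $\|F(u)\|_{j+\gamma}\le CR^{p-1}\|u\|_{j+\theta+\gamma}\le CR^p$. ∎

## 5. Proof of the theorem

As in [1], a solution means a function $\phi\in C([0,\infty);H^\sigma)$ satisfying $\phi=S(f,g,F(\phi))$. This is equivalent to solving (1) in the sense of distributions. Indeed, $F(\phi)\in C([0,\infty);L^2)$ by Lemma 3, and on each bounded set of frequencies the linear equation is an ordinary differential equation in $L^2$, whose unique solution is (6).

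**Existence and decay.** Let
$$
X=\{\phi\in C([0,\infty);H^\theta):\ \|\phi(t)\|_\sigma\le Re^{-\lambda t}\text{ for all }t\ge0\},
$$
with the metric
$$
\operatorname{dist}(\phi,\tilde\phi)=\sup_{t\ge0}e^{\lambda t}\|\phi(t)-\tilde\phi(t)\|_\theta.
$$
This space is complete, because closed balls of $H^\sigma$ are closed in $H^\theta$ by Fatou's lemma. For $\phi,\tilde\phi\in X$, Lemma 3 gives
$$
e^{p\lambda t}\|F(\phi(t))\|_{\sigma-\theta}\le CR^p,\qquad
e^{p\lambda t}\|F(\phi(t))-F(\tilde\phi(t))\|_0\le CR^{p-1}\operatorname{dist}(\phi,\tilde\phi).
$$
It also shows that $F(\phi)$ is continuous in $L^2$. Hence $F(\phi)$ is measurable in $H^{\sigma-\theta}$, being the pointwise limit of its continuous frequency truncations.

Put $\Phi\phi=S(f,g,F(\phi))$. By Lemma 2, $\Phi\phi\in C([0,\infty);H^\sigma)\cap C^1([0,\infty);H^{\sigma-1})$. Applying (8) with $\rho=\sigma$ and then with $\rho=\theta$, we obtain
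$$
e^{\lambda t}\big(\|\Phi\phi(t)\|_\sigma+\|\partial_t\Phi\phi(t)\|_{\sigma-1}\big)\le C_0(\varepsilon+R^p), \tag{11}
$$
$$
\operatorname{dist}(\Phi\phi,\Phi\tilde\phi)\le C_0R^{p-1}\operatorname{dist}(\phi,\tilde\phi),
$$
where $C_0$ is independent of $R$ and of the data.

Take $R=2C_0\varepsilon$, and choose $\varepsilon_0$ so that $C_0(2C_0\varepsilon_0)^{p-1}\le\frac12$. Then $\Phi$ maps $X$ into itself and is a contraction. Its fixed point is a solution with the stated regularity, and (11) gives (2).

**Uniqueness.** Two solutions $\phi,\tilde\phi\in C([0,\infty);H^\sigma)$ with the same data are bounded in $H^\sigma$ on each interval $[0,T]$. By Lemma 3 and (7) with $\rho=\theta$,
$$
\|\phi(t)-\tilde\phi(t)\|_\theta\le C_T\int_0^t\|\phi(s)-\tilde\phi(s)\|_\theta\,ds\qquad(0\le t\le T).
$$
Gronwall's inequality gives $\phi=\tilde\phi$. ∎

**Remark.** The only properties of $F$ used are that $F\in C^\ell$ and $|F^{(\ell)}(z)|\le C|z|^{p-\ell}$ for integers $0\le\ell<p$. The same proof therefore covers $\pm|\phi|^{p-1}\phi$. It also covers complex-valued solutions, on identifying $\mathbb C$ with $\mathbb R^2$.
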